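\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\Zd}{\mathbb{Z}^d}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\cn}{\leftrightarrow}
\newcommand{\ncn}{\nleftrightarrow}
\newcommand{\dcn}{\Leftrightarrow}
\newcommand{\off}{\text{ off }}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\fF}{\mathfrak{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Pbiic}{\P_{2\text{-}\mathrm{IIC}}}
\newcommand{\Piic}{\P_{\mathrm{IIC}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\title[The bi-infinite incipient cluster by a second moment argument]
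{The bi-infinite incipient cluster\\ by a second moment argument}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study critical percolation in dimension $d>6$, conditioned to contain
bond-disjoint occupied paths from the origin to two points $x$ and $x'$.
Cabezas, Fribergh, Heydenreich and J\'arai showed by a double lace expansion
that this law converges when $x$ and $x'$ move away from the origin and from
each other. We give a short, self-contained proof that assumes only the
asymptotics of the two-point function. It uses no expansion and a single
diagram. The main step is a second moment computation, which also gives a new
construction of the usual incipient infinite cluster.
\end{abstract}

\maketitle

\section{Introduction}

\paragraph{\bf Percolation.}
Let $D$ be a non-negative, symmetric and translation invariant kernel on $\Zd$
with $\sum_yD(0,y)=1$. In bond percolation with parameter $p$, the bonds
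$\{x,y\}$, $x\ne y$, are independently \emph{occupied} with probability
$pD(x,y)$, and \emph{vacant} otherwise. The main examples are the
nearest-neighbor and the uniform spread-out model, but $D$ may have infinite
range. We always work at the critical value $p=p_c$, and write $\P$ for the law
of the configuration $\omega$. The event that an occupied path joins $x$ to $y$
is $\{x\cn y\}$, and the \emph{two-point function} is
\[
 \tau(x,y)=\tau(y-x):=\P(x\cn y).
\]
The event that there are bond-disjoint occupied paths from $0$ to $x$ and from
$0$ to $x'$ is denoted by
\[
 \cE(x,x'):=\{0\cn x\}\circ\{0\cn x'\}.
\]

\subsection{Assumptions}
We suppose that $d>6$ and that, for some $A_d\in(0,\infty)$,
\begin{equation}\label{eq:asy}
 \tau(x)=A_d\,|x|^{2-d}(1+o(1))\qquad\text{as }|x|\to\infty .
\end{equation}
This holds for the nearest-neighbor model when $d\ge11$ \cite{FH17,Hara08}, and
for sufficiently spread-out models when $d>6$ \cite{HHS03}. No other assumption
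is made.

\subsection{Incipient infinite cluster}
Kesten \cite{Kesten86} introduced the incipient infinite cluster (IIC) in the
plane, as the limit of critical percolation conditioned on a long connection
from the origin. In high dimensions, van der Hofstad and J\'arai \cite{HJ04}
used the lace expansion of Hara and Slade \cite{HS90} to construct
\begin{equation}\label{eq:iic}
 \Piic(F):=\lim_{|x|\to\infty}\P(F\mid 0\cn x)
\end{equation}
for \emph{cylinder events} $F$, that is, events depending on finitely many
bonds. Heydenreich, van der Hofstad and Hulshof \cite{HHH14} extended this
approach to long-range models. Chatterjee, Chinmay, Hanson and Sosoe
\cite{CCHS25} later obtained \eqref{eq:iic} for finite-range models, and for
much more general conditionings, from two-sided bounds on $\tau$. They carry
out Kesten's multi-scale scheme with the help of the regularity theory of Kozma
and Nachmias \cite{KN11}.

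The limit under the two-arm conditioning $\cE(x,x')$ was constructed by Cabezas,
Fribergh, Heydenreich and J\'arai \cite{CFHJ25}, who named it the
\emph{bi-infinite incipient cluster}. Besides \eqref{eq:asy}, they assume that
$D*\tau\le C\tau$ and that a series of lace expansion diagrams converges, and
they ask whether \eqref{eq:asy} is enough. Blanc-Renaudie and Hutchcroft
\cite{BRH26} gave a second construction, for any number of arms, within their
proof of the super-Brownian scaling limit. Their inputs are \eqref{eq:asy} and a
``two-blob'' mixing estimate. They prove the latter by the lace expansion, and
remark that it should also follow from \eqref{eq:asy} by the results of
\cite{CCHS25}.

\subsection{Main result}
We write $x,x'\to\infty$ as shorthand for $|x|,|x'|,|x-x'|\to\infty$.

\begin{theorem}\label{thm:main}
Consider an independent, translation invariant percolation model on $\Zd$,
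$d>6$, that satisfies \eqref{eq:asy}. For every cylinder event $F$, the limit
\[
 \Pbiic(F):=\lim_{x,x'\to\infty}\P\big(F\mid\{0\cn x\}\circ\{0\cn x'\}\big)
\]
exists. It extends uniquely to a probability measure on the product
$\sigma$-field.
\end{theorem}

This is \cite[Theorem 1.1]{CFHJ25} without its two additional hypotheses. In
particular, it covers the nearest-neighbor model for all $d\ge11$. Formula
\eqref{eq:formula} below expresses $\Pbiic(F)$ as a ratio of two series with
non-negative terms.

\subsection{Contribution and strategy of proof}
The contribution of this paper is the proof. It does not assume the existence of
the IIC, a mixing estimate or the one-arm exponent. The outside results that we
use are the Harris and BK inequalities, Menger's theorem, uniqueness of the
infinite cluster, and an elementary convolution bound.

The main step is a direct proof of \eqref{eq:iic}. We define a random variable
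$Z$ as a weighted count of the places $y$ where the connection from $0$ to $x$
can be cut, with $y$ ranging over many well separated scales. A cut leaves a
gap of large fixed length, so that the two pieces are almost independent. Hence
the measure $\P(\,\cdot\mid0\cn x)$, weighted by $Z$, looks near the origin like
a mixture of the measures $\P(\,\cdot\mid 0\cn y)$, and this mixture does not
depend on $x$. The BK inequality bounds the second moment of $Z$ with the
asymptotically sharp constant. It follows that $Z$ is close to $1$, so the
weight can be removed, and the measures in \eqref{eq:iic} form a Cauchy family.

To pass to two arms, we cut each arm at its first pivotal bond. What remains is
a finite core and two connections in distinct clusters, and these are handled by
applying the one-arm result twice.

Several ingredients are borrowed. The cut at the first pivotal bond seen from a
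box is the first step of the expansions in \cite{CFHJ25,HJ04}, and
Lemma~\ref{lem:H} is a quantitative form of the H-reduction of \cite{CFHJ25}.
Decoupling two connections by moving their endpoints apart goes back to
Aizenman and Newman \cite{AN84} and Barsky and Aizenman \cite{BA91}, and is used
in \cite{CFHJ25} to prove positivity of the normalising constant. Reducing
several arms to one-arm limits with an avoidance constraint is in the spirit of
\cite{BRH26,CCHS26}. Second moment counts of places where clusters can be glued
appear in \cite{KN11}, where they give bounds up to constants. Sharp $L^2$
approximations by such counts appear in the planar work of Garban, Pete and
Schramm \cite{GPS13}, where a ratio limit theorem is an input. We have not seen
the second moment used to produce the limit itself.

\subsection{Open problems}
Our averaging over scales does not give a polynomial rate of convergence, which
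the expansion in \cite{CFHJ25} can provide when the error in \eqref{eq:asy} is
polynomial. We also do not know whether the argument can be run with two-sided
bounds on $\tau$ in place of \eqref{eq:asy}.

\subsection{Organisation}
Section~\ref{sec:decomp} contains the decomposition into a core and two arms. In
Section~\ref{sec:conv} we state the required properties of its terms
(Proposition~\ref{prop:terms}) and deduce Theorem~\ref{thm:main}. The one-arm
limit is constructed in Section~\ref{sec:one}, which uses only the basic facts
of Section~\ref{sec:basic}. Proposition~\ref{prop:terms} is proved in
Section~\ref{sec:two}.

The letters $c,C$ denote positive constants that depend only on the model and
may change between occurrences. Further dependence is shown by a subscript.

\section{Decomposition of the backbone probability}\label{sec:decomp}

For a cylinder event $F$, set
\[
 \sigma(F;x,x'):=\P\big(F\cap\cE(x,x')\big),\qquad
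 \sigma(x,x'):=\P\big(\cE(x,x')\big).
\]
We will show that both quantities converge after division by $\tau(x)\tau(x')$.

\subsection{Notation and basic facts}\label{sec:basic}
Let $\Lambda_n=[-n,n]^d\cap\Zd$, and write $I[\,\cdot\,]$ for indicators. For
$W\subset\Zd$, let $\cC(W)$ be the set of vertices connected to $W$. A bond
\emph{touches} $W$ if it has an endpoint in $W$, and $\fF_W$ is the
$\sigma$-field generated by these bonds. We write $\{z\cn x\off S\}$ for the
event that $z$ and $x$ are joined by an occupied path with no vertex in $S$, and
$\tau^S(z,x)$ for its probability.

The Harris inequality states that increasing events are positively correlated.
The BK inequality states that $\P(A\circ B)\le\P(A)\P(B)$, where $A\circ B$ is
the event that $A$ and $B$ are witnessed by disjoint sets of occupied bonds. We
use it only for increasing events with finite witnesses. See \cite{BK85} and
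\cite[Chapter 2]{Grimmett99}. For example, if $z\cn x$ off $S$ but not off a
larger set $S'$, then some self-avoiding occupied path from $z$ to $x$ visits
$S'\setminus S$. Therefore
\begin{equation}\label{eq:off}
 0\le\tau^S(z,x)-\tau^{S'}(z,x)\le\sum_{t\in S'\setminus S}\tau(z,t)\tau(t,x),
 \qquad S\subset S'.
\end{equation}

By Harris, $\tau(x)\ge\tau(y)\tau(y,x)$, which is positive when $|y|$ is large.
So, with $\langle x\rangle=\max\{|x|,1\}$, assumption \eqref{eq:asy} gives
\begin{equation}\label{eq:tau}
 c\langle x\rangle^{2-d}\le\tau(x)\le C\langle x\rangle^{2-d},\qquad
 \tau(v,x)\le C_v\tau(x),\qquad
 \lim_{|x|\to\infty}\frac{\tau(v,x)}{\tau(x)}=1 .
\end{equation}
Since $\tau>0$, for every $a\ne0$ we can fix a self-avoiding path
$\gamma=\gamma(a)$ from $0$ to $a$ that is occupied with probability $\pi_a>0$.

No bond is occupied with probability one, since otherwise $\tau$ would not tend
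to zero. As $D$ is summable, it follows that for finite $S$ the event
\[
 V_S:=\{\text{all bonds touching $S$ are vacant}\}
\]
has positive probability. Summability also shows that almost surely every vertex
touches only finitely many occupied bonds.

An independent, translation invariant model with $\tau>0$ has almost surely at
most one infinite cluster \cite{AKN87}. With Harris, this gives
$\P(|\cC(0)|=\infty)^2\le\tau(x)$ for all $x$, so all clusters are almost surely
finite. We will often condition on a cluster. The event $\{\cC(W)=S\}$ belongs
to $\fF_S$, so that it is independent of the bonds that do not touch $S$.

Finally, the convolution of $\langle x\rangle^{-\alpha}$ and
$\langle x\rangle^{-\beta}$ is at most
$C_{\alpha,\beta}\langle x\rangle^{d-\alpha-\beta}$ when
$\alpha,\beta<d<\alpha+\beta$ \cite[Proposition 1.7]{HHS03}. Two applications
bound the open triangle diagram:
\begin{equation}\label{eq:triangle}
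 \nabla(x,y)=\nabla(y-x):=\sum_{s,t}\tau(x,s)\tau(s,t)\tau(t,y)
 \le C\langle y-x\rangle^{6-d}.
\end{equation}

\subsection{Cutting off the two arms}\label{sec:cut}
Fix a cylinder event $F$ and a box $W$, centred at $0$, that contains all bonds
on which $F$ depends. We write $W\dcn u$ if $u\in W$ or there are two
bond-disjoint occupied paths from $W$ to $u$.

Let $x,x'\notin W$ be distinct and suppose that $\cE(x,x')$ occurs. A bond is
\emph{pivotal} for $W\cn x$ if every occupied path from $W$ to $x$ uses it. All
self-avoiding such paths cross the pivotal bonds in the same order and
direction. If there is a pivotal bond, let $(u,v)$ be the first one, and let the
\emph{arm} $\cA$ be the cluster of $v$ after this bond is made vacant. If there
is none, put $u=x$ and $\cA=\emptyset$. Define $u',v',\cA'$ in the same way from
$x'$. The following facts, and their primed versions, hold.
\begin{itemize}
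\item[(a)] $W\dcn u$. Indeed, no bond is pivotal for $W\cn u$, so Menger's
theorem applies.
\item[(b)] If $\cA\neq\emptyset$, then $x\in\cA$, $\cA\cap W=\emptyset$, and
$\{u,v\}$ is the only occupied bond leaving $\cA$. Thus $\cA$ contains no vertex
$z$ with $W\dcn z$, and a self-avoiding occupied path with both ends outside
$\cA$ avoids $\cA$.
\item[(c)] $x'\notin\cA$. Otherwise both paths in $\cE(x,x')$ would use
$\{u,v\}$.
\end{itemize}

The next definition lists what can remain of $\cC(W)$ when both arms are
removed. It does not involve $x$ or $x'$.

\begin{definition}
A \emph{core} is a tuple $(S,\eta,u,v,u',v')$, where $S\supset W$ is finite,
$u,u'\in S$, the vertices $v,v'\notin S$ are distinct, and $\eta$ is a
configuration of the bonds touching $S$, such that:
\begin{itemize}
\item $\{u,v\}$ and $\{u',v'\}$ are occupied, and all other bonds leaving $S$
are vacant;
\item within $S$, every vertex is connected to $W$, and the events $F$,
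$\{W\dcn u\}$, $\{W\dcn u'\}$ and $\{0\cn u\}\circ\{0\cn u'\}$ occur.
\end{itemize}
Let $\cK(F)$ be the countable set of cores, and $\cK_m(F)$ the set of cores with
$u,v,u',v'\in\Lambda_m$. We write $\P(\eta)$ for the probability that $\omega$
agrees with $\eta$.
\end{definition}

The contribution of the arms is
\[
 q_S(v,v';x,x'):=\P\big(v\cn x\off S,\ v'\cn x'\off S,\
 \text{but not }v\cn v'\off S\big).
\]
Let $R_m(x,x')$ be the probability that $\cE(x,x')$ occurs and at least one of
the two first pivotal bonds does not exist or is not contained in $\Lambda_m$.

\begin{proposition}\label{prop:decomp}
For all $m$ and all distinct $x,x'\notin W$,
\begin{equation}\label{eq:decomp}
 0\le\sigma(F;x,x')-\sum_{\cK_m(F)}\P(\eta)\,q_S(v,v';x,x')\le R_m(x,x').
\end{equation}
Moreover, $\sum_{\cK_m(F)}\P(\eta)\le|\Lambda_m|^4$.
\end{proposition}

\begin{proof}
Suppose that $F\cap\cE(x,x')$ occurs and that both first pivotal bonds exist. By
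(a) and (b), $u,u'\notin\cA\cup\cA'$. In particular, $\cA$ is connected without
the bond $\{u',v'\}$. If $\cA$ met $\cA'$, it would therefore be contained in
$\cA'$, which is impossible since $x\notin\cA'$ by (c). So the arms are
disjoint. Put $S=\cC(W)\setminus(\cA\cup\cA')$, and let $\eta$ be the
restriction of $\omega$ to the bonds touching $S$. By (b), self-avoiding
occupied paths between vertices of $S$ stay in $S$. Hence $(S,\eta,u,v,u',v')$
is a core. The arms are the clusters of $v$ and $v'$ off $S$, so the event
defining $q_S$ occurs.

Conversely, take a core, and suppose that $\omega$ agrees with $\eta$ and that
the event defining $q_S$ occurs. The clusters of $v$ and $v'$ off $S$ are then
disjoint, and are attached to $S$ only by $\{u,v\}$ and $\{u',v'\}$,
respectively. Thus $F\cap\cE(x,x')$ occurs, these two bonds are pivotal for
$W\cn x$ and $W\cn x'$, and they are the first pivotal bonds because $W\dcn u$
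and $W\dcn u'$. The construction of the previous paragraph returns the given
core.

We have partitioned according to the core the part of $F\cap\cE(x,x')$ on which
both first pivotal bonds exist. The event defining $q_S$ is independent of
$\fF_S$, and \eqref{eq:decomp} follows. For fixed $u,v,u',v'$, the events that
$\omega$ agrees with $\eta$ are disjoint, because $S$ is the cluster of $W$
after $\{u,v\}$ and $\{u',v'\}$ are made vacant. This proves the last claim.
\end{proof}

\section{Convergence of the limit}\label{sec:conv}

\subsection{The terms of the decomposition}
The following proposition is proved in Section~\ref{sec:two}.

\begin{proposition}\label{prop:terms}\
\begin{itemize}
\item[(i)] For every finite $S$ and distinct $v,v'\notin S$, the limit
\[
 q_S(v,v'):=\lim_{x,x'\to\infty}\frac{q_S(v,v';x,x')}{\tau(x)\tau(x')}
\]
exists.
\item[(ii)] If $|a|$ is large enough, then $q_\emptyset(0,a)>0$.
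\item[(iii)] For every box $W$,
\[
 \lim_{m\to\infty}\ \limsup_{x,x'\to\infty}\frac{R_m(x,x')}{\tau(x)\tau(x')}=0 .
\]
\end{itemize}
\end{proposition}

\subsection{Convergence of conditional probabilities}

\begin{lemma}\label{lem:sigma}
For every cylinder event $F$,
\[
 \lim_{x,x'\to\infty}\frac{\sigma(F;x,x')}{\tau(x)\tau(x')}
 =\sigma_\infty(F):=\sum_{\cK(F)}\P(\eta)\,q_S(v,v')\le1 .
\]
\end{lemma}

\begin{proof}
On $\cK_m(F)$, the BK inequality and \eqref{eq:tau} give
\[
 q_S(v,v';x,x')\le\tau(v,x)\tau(v',x')\le C_m\tau(x)\tau(x').
\]
By Proposition~\ref{prop:terms}(i) and dominated convergence, the sum in
\eqref{eq:decomp}, divided by $\tau(x)\tau(x')$, tends to
$\sum_{\cK_m(F)}\P(\eta)q_S(v,v')$. Now let $m\to\infty$ and use
Proposition~\ref{prop:terms}(iii). The limit is at most $1$ by BK.
\end{proof}

Write $\Omega$ for the sure event.

\begin{corollary}\label{cor:pos}
$\sigma_\infty(\Omega)>0$.
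\end{corollary}

\begin{proof}
Take $a$ with $q_\emptyset(0,a)>0$, and let $\gamma=\gamma(a)$. Suppose that
$0\cn x$, $a\cn x'$ and $0\ncn a$, and make all bonds of $\gamma$ occupied. This
creates a self-avoiding occupied path from $x$ to $x'$, which must visit some
vertex $w$ of $\gamma$. So $\{w\cn x\}\circ\{w\cn x'\}$ occurs in the new
configuration. The law of the new configuration is
$\P(\,\cdot\mid\gamma\text{ is occupied})$, and hence
\[
 q_\emptyset(0,a;x,x')\le\frac1{\pi_a}\sum_{w\in\gamma}\sigma(x-w,x'-w).
\]
Divide by $\tau(x)\tau(x')$ and let $x,x'\to\infty$. By Lemma~\ref{lem:sigma}
and \eqref{eq:tau}, each term of the sum tends to $\sigma_\infty(\Omega)$, while
the left-hand side has a positive limit.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:sigma} and Corollary~\ref{cor:pos},
\begin{equation}\label{eq:formula}
 \Pbiic(F)=\lim_{x,x'\to\infty}\frac{\sigma(F;x,x')}{\sigma(x,x')}
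 =\frac{\sigma_\infty(F)}{\sigma_\infty(\Omega)}
\end{equation}
for every cylinder event $F$. These limits form a consistent family of
finite-dimensional distributions, so Kolmogorov's extension theorem applies.
\end{proof}

\section{A second moment construction of the one-arm limit}\label{sec:one}

Write $\P_x=\P(\,\cdot\mid0\cn x)$, with expectation $\E_x$. The goal of this
section is the following form of \eqref{eq:iic}.

\begin{proposition}\label{prop:one}
For every finite $W\subset\Zd$, the restriction of $\P_x$ to $\fF_W$ converges
in total variation as $|x|\to\infty$.
\end{proposition}

We denote the limiting probability measure by $\Piic$.

\subsection{The H-diagram}
Two connections $u\cn x$ and $u'\cn x'$ interact through the diagram
\[
 H_\phi(u,x;u',x'):=\sum_{s,t}\phi(s,t)\,\tau(u,s)\tau(s,x)\,\tau(s,t)\,
 \tau(u',t)\tau(t,x'),
\]
in which we allow a weight $\phi\colon\Zd\times\Zd\to[0,1]$.

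\begin{lemma}\label{lem:H}
\textup{(i)} For $\phi\equiv1$ and all $u,x,u',x'$,
\[
 H_1(u,x;u',x')\le C\tau(u,x)\tau(u',x')
 \big[\nabla(u,u')+\nabla(u,x')+\nabla(x,u')+\nabla(x,x')\big].
\]
\textup{(ii)} If $\phi_n\to0$ pointwise, then for fixed $u,u'$,
\[
 \lim_{n\to\infty}\ \limsup_{x,x'\to\infty}
 \frac{H_{\phi_n}(u,x;u',x')}{\tau(x)\tau(x')}=0 .
\]
\end{lemma}

\begin{proof}
One of $|u-s|$ and $|s-x|$ is at least $|u-x|/2$, so \eqref{eq:tau} gives
\[
 \tau(u,s)\tau(s,x)\le C\tau(u,x)\big[\tau(u,s)+\tau(s,x)\big].
\]
Apply this also to $\tau(u',t)\tau(t,x')$ and multiply out. We obtain the bound
in (i) for every $H_\phi$, with $\nabla(u,u')$ replaced by
$\sum_{s,t}\phi(s,t)\tau(u,s)\tau(s,t)\tau(t,u')$. For (ii), the other three
terms vanish as $x,x'\to\infty$ by \eqref{eq:triangle}, and this one vanishes as
$n\to\infty$ by dominated convergence.
\end{proof}

As a consequence, connections whose endpoints are far apart are almost
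independent.

\begin{lemma}\label{lem:decouple}
Let $W\ni0$ be finite. For all $F\in\fF_W$ and $y,z,x\in\Zd$,
\begin{multline*}
 0\le\P(F,\ 0\cn y)\,\tau(z,x)-\P\big(F,\ 0\cn y,\ z\cn x,\ z\notin\cC(W)\big)\\
 \le C_W\,\tau(y)\tau(z,x)\big[\nabla(z)+\nabla(x)+\nabla(y,z)+\nabla(y,x)\big].
\end{multline*}
\end{lemma}

\begin{proof}
Conditioning on $\cC(W)$ and the bonds touching it shows that the second
probability equals $\E\big[I[F,\,0\cn y]\,\tau^{\cC(W)}(z,x)\big]$. By
\eqref{eq:off}, the difference lies between $0$ and
\[
 \sum_t\P(0\cn y,\ t\cn W)\,\tau(z,t)\tau(t,x).
\]
Given a self-avoiding occupied path from $0$ to $y$, follow an occupied path
from $t$ to $W$ until it first meets that path or $W$. By BK,
\[
 \P(0\cn y,\ t\cn W)\le\sum_s\tau(s)\tau(s,y)\tau(s,t)
 +\tau(y)\sum_{w\in W}\tau(w,t).
\]
The last term is at most $C_W$ times the term $s=0$ of the first sum. So the
difference is at most $C_WH_1(0,y;z,x)$, and Lemma~\ref{lem:H}(i) applies.
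\end{proof}

\subsection{Cutting the arm at one place}
Fix a finite set $W\ni0$ and a vertex $a\ne0$, and let $\gamma=\gamma(a)$. The
translate $\gamma_y=y+\gamma$ joins $y$ to $y+a$. Let $\omega^y$ be the
configuration obtained from $\omega$ by making $\gamma_y$ occupied. The event
\[
 J_y:=\{0\cn y,\ \ y+a\cn x,\ \ y+a\notin\cC(W)\}
\]
describes a connection from $0$ to $x$ with a gap between $y$ and $y+a$. On
$J_y$ we have $0\ncn x$ in $\omega$, but $0\cn x$ in $\omega^y$. Define
\[
 Z_y:=\frac{I[\gamma_y\text{ is occupied}]}{\pi_a}\;
 \P\big(J_y\mid\text{all bonds not in }\gamma_y\big),
\]
where the conditional probability is the finite average over the states of the
bonds of $\gamma_y$. Then $0\le Z_y\le1/\pi_a$, and $Z_y=0$ unless $0\cn x$.
Since the bonds of $\gamma_y$ are independent of the others, for bounded $f$ we
have
\begin{equation}\label{eq:density}
 \E[fZ_y]=\E\big[f(\omega^y)\,I[J_y]\big].
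\end{equation}
This identity remains true if $J_y$ is replaced by any other event, both here
and in the definition of $Z_y$.

\begin{lemma}[First moment]\label{lem:first}
If $\gamma_y$ has no vertex in $W$, then
\[
 \limsup_{|x|\to\infty}\ \sup_{F\in\fF_W}
 \left|\frac{\E_x\big[Z_yI[F]\big]}{\tau(y)}-\P_y(F)\right|
 \le C_W\big[\nabla(a)+\nabla(y+a)\big].
\]
The constant $C_W$ does not depend on $a$.
\end{lemma}

\begin{proof}
The event $F$ does not depend on the bonds of $\gamma_y$, so \eqref{eq:density}
gives $\E_x[Z_yI[F]]=\P(F\cap J_y)/\tau(x)$. Apply Lemma~\ref{lem:decouple} with
$z=y+a$, and use \eqref{eq:tau} and \eqref{eq:triangle}.
\end{proof}

In the next lemma, it is essential that the leading term of $g$ has coefficient
one.

\begin{lemma}[Second moment]\label{lem:second}
There is a constant $C_a$ such that, with $g(z):=\tau(z-a)+C_a\tau(z)^2$, we
have for all $y,y'\in\Zd$
\[
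 \limsup_{|x|\to\infty}\E_x[Z_yZ_{y'}]\le\tau(y)\,g(y'-y)+\tau(y')\,g(y-y').
\]
\end{lemma}

\begin{proof}
If $\gamma_y$ and $\gamma_{y'}$ share a vertex, then $|y-y'|$ is at most the
diameter of $\gamma$. By BK,
$\E[Z_yZ_{y'}]\le\P(J_y)/\pi_a\le\tau(y)\tau(y+a,x)/\pi_a$, which suffices if
$C_a$ is large enough.

Now let the two paths be vertex-disjoint. Apply \eqref{eq:density} at $y$ with
$f=Z_{y'}$. The function $\omega\mapsto Z_{y'}(\omega^y)$ is the variable
$Z_{y'}$ built from the event $\{\omega^y\in J_{y'}\}$ instead of $J_{y'}$. A
second application, at $y'$, therefore gives
\begin{equation}\label{eq:pair}
 \E[Z_yZ_{y'}]=\P\big(\omega^{y'}\in J_y,\ \omega^y\in J_{y'}\big).
\end{equation}
Suppose that the event on the right occurs. All clusters below refer to
$\omega$.

In $\omega^{y'}$ we have $0\cn y$ and $y+a\cn x$, so each of $\cC(0)$ and
$\cC(x)$ meets $\gamma_y\cup\gamma_{y'}$. They cannot both meet the same path,
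since $0\ncn x$ in $\omega^y$ and in $\omega^{y'}$. Up to exchanging $y$ and
$y'$, we may thus assume that $\cC(0)$ meets only $\gamma_y$ and that $\cC(x)$
meets only $\gamma_{y'}$. Then occupying $\gamma_{y'}$ does not change $\cC(0)$,
and occupying $\gamma_y$ does not change $\cC(x)$. Consequently
\[
 0\cn y\quad\text{and}\quad y'+a\cn x\qquad\text{in }\omega .
\]
The vertex $y+a$ is not in $\cC(x)$, but it is connected to $x$ in
$\omega^{y'}$. Hence $\cC(y+a)$ meets $\gamma_{y'}$. Likewise $y'\notin\cC(0)$
is connected to $0$ in $\omega^y$, so $\cC(y')$ meets $\gamma_y$. Each of
$\cC(y+a)$ and $\cC(y')$ thus meets both paths, and so differs from $\cC(0)$ and
$\cC(x)$. Either these two clusters coincide, so that $y+a\cn y'$, or they
provide two disjoint connections between $\gamma_y$ and $\gamma_{y'}$.

Connections in different clusters occur disjointly. By BK, the case that we have
described has probability at most
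\[
 \tau(y)\bigg[\tau(y+a,y')+
 \Big(\sum_{s\in\gamma_y,\,t\in\gamma_{y'}}\tau(s,t)\Big)^2\bigg]\tau(y'+a,x)
 \le\tau(y)\,g(y'-y)\,\tau(y'+a,x),
\]
provided that $C_a$ is large enough. Add the same bound with $y$ and $y'$
exchanged, divide by $\tau(x)$, and use \eqref{eq:tau}.
\end{proof}

\subsection{Averaging over scales}

\begin{proof}[Proof of Proposition~\ref{prop:one}]
We may assume that $0\in W$. Let $\eps>0$, and use \eqref{eq:triangle} to choose
$a\neq0$ with $C_W\nabla(a)\le\eps/2$, where $C_W$ is the constant of
Lemma~\ref{lem:first}. For integers $K,M\ge2$, let $\rho$ be the average of the
uniform distributions on the $K$ annuli
\[
 U_j:=\{y\in\Zd\colon M^j\le|y|<2M^j\},\qquad j=1,\dots,K,
\]
and put
\[
 Z:=\sum_y\rho(y)\frac{Z_y}{\tau(y)},\qquad \nu:=\sum_y\rho(y)\,\P_y .
\]
Both sums are finite, and the probability measure $\nu$ does not depend on $x$.
For all large $M$, Lemma~\ref{lem:first} and \eqref{eq:triangle} give
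\begin{equation}\label{eq:EZ}
 \limsup_{|x|\to\infty}\ \sup_{F\in\fF_W}
 \big|\E_x\big[Z\,I[F]\big]-\nu(F)\big|\le\eps .
\end{equation}
By Lemma~\ref{lem:second},
\begin{equation}\label{eq:EZ2}
 \limsup_{|x|\to\infty}\E_x[Z^2]\le\frac2{K^2}\sum_{j,k=1}^Km_{jk},
 \qquad
 m_{jk}:=\frac1{|U_j||U_k|}\sum_{y\in U_j}\sum_{y'\in U_k}
 \frac{g(y'-y)}{\tau(y')} .
\end{equation}
Keep $K$ fixed and let $M\to\infty$. If $j<k$, then $|y|/|y'|\le2/M$ in this
sum, so $m_{jk}\to1$ by \eqref{eq:asy}. If $j>k$, then $|y'|/|y|\le2/M$, so
$m_{jk}\to0$. For $j=k$, write $r=M^j$ and use $g\le C_a\tau$ to get
\[
 m_{jj}\le C_a\,r^{-d}\,r^{d-2}\sum_{|z|\le4r}\tau(z)\le C_a ,
\]
uniformly in $j$ and $M$. The upper limit as $M\to\infty$ of the bound in
\eqref{eq:EZ2} is therefore at most
\[
 \frac2{K^2}\left[\binom K2+KC_a\right]\le1+\frac{2C_a}K .
\]
Choose first $K$ and then $M$ so large that \eqref{eq:EZ} holds and the bound in
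\eqref{eq:EZ2} is at most $1+\eps$. Taking $F=\Omega$ in \eqref{eq:EZ}, we find
\[
 \limsup_{|x|\to\infty}\E_x\big[(Z-1)^2\big]\le(1+\eps)-2(1-\eps)+1=3\eps .
\]
By Cauchy--Schwarz, the weight $Z$ can now be removed from \eqref{eq:EZ}:
\[
 \limsup_{|x|\to\infty}\ \sup_{F\in\fF_W}\big|\P_x(F)-\nu(F)\big|
 \le\eps+\sqrt{3\eps}.
\]
As $\eps$ was arbitrary, the restrictions of $\P_x$ to $\fF_W$ are Cauchy in
total variation as $|x|\to\infty$, and hence converge.
\end{proof}

\section{From one arm to two}\label{sec:two}

It remains to prove Proposition~\ref{prop:terms}.

\subsection{Two arms in distinct clusters}
Let $T$ be finite, and let $G$ be a cylinder event that depends only on bonds
not touching $T$. For $x\neq v$, independence gives
\begin{equation}\label{eq:local}
 \frac{\P(G,\ v\cn x\off T)}{\tau(x)}
 =\frac{\P(G\cap V_T\mid v\cn x)}{\P(V_T)}\,\frac{\tau(v,x)}{\tau(x)} .
\end{equation}
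By Proposition~\ref{prop:one}, translated by $v$, this converges as
$|x|\to\infty$.

\begin{proof}[Proof of Proposition~\ref{prop:terms}\textup{(i)}]
Let $\cC$ be the cluster of $v$ off $S$. Conditioning on $\cC$ gives
\[
 q_S(v,v';x,x')=\E\big[I[x\in\cC]\,\tau^{S\cup\cC}(v',x')\big].
\]
For $n$ with $v\in\Lambda_n$, let $\cC_n\subset\cC$ be the set of vertices
joined to $v$ by an occupied path inside $\Lambda_n\setminus S$. We compare
$q_S$ with
\begin{align*}
 q^{(n)}(x,x')&:=\E\big[I[x\in\cC]\,\tau^{S\cup\cC_n}(v',x')\big]\\
 &\phantom{:}=\sum_{T\subset\Lambda_n}\P(\cC_n=T,\ v\cn x\off S)\,
 \tau^{S\cup T}(v',x').
\end{align*}
This is a finite sum, and \eqref{eq:local} applies to both factors of each term.
So $q^{(n)}(x,x')/(\tau(x)\tau(x'))$ converges for every $n$. By \eqref{eq:off},
\begin{equation}\label{eq:qn}
 0\le q^{(n)}(x,x')-q_S(v,v';x,x')
 \le\sum_t\P(x\in\cC,\ t\in\cC\setminus\cC_n)\,\tau(v',t)\tau(t,x').
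\end{equation}

Let $L_n(s,t)$ be the event that there are bond-disjoint occupied paths from $s$
to $v$ and from $s$ to $t$ that are not both contained in $\Lambda_n$. Suppose
that $x\in\cC$ and $t\in\cC\setminus\cC_n$. Take a self-avoiding occupied path
from $v$ to $x$ off $S$, and follow an occupied path from $t$ to $v$ off $S$
until it first meets the former, at $s$ say. The resulting path from $v$ through
$s$ to $t$ leaves $\Lambda_n$, because $t\notin\cC_n$. Hence
$L_n(s,t)\circ\{s\cn x\}$ occurs. By BK, the right-hand side of \eqref{eq:qn} is
at most $H_{\phi_n}(v,x;v',x')$, where
\[
 \phi_n(s,t):=\frac{\P(L_n(s,t))}{\tau(v,s)\tau(s,t)} .
\]
We have $\phi_n\le1$ by BK. Moreover $\phi_n\to0$ pointwise, since $L_n(s,t)$
forces the finite cluster $\cC(s)$ to leave $\Lambda_n$. By
Lemma~\ref{lem:H}(ii), the difference between the upper and lower limits of
$q_S(v,v';x,x')/(\tau(x)\tau(x'))$ is bounded by a quantity that vanishes as
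$n\to\infty$. The two limits are therefore equal, and they are finite by BK.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:terms}\textup{(ii)}]
Apply Lemma~\ref{lem:decouple} with $W=\{0\}$, $F=\Omega$ and $(x,a,x')$ in
place of $(y,z,x)$. It gives $q_\emptyset(0,a)\ge1-C\nabla(a)$, which is
positive for large $|a|$ by \eqref{eq:triangle}.
\end{proof}

\subsection{The remainder}

\begin{proof}[Proof of Proposition~\ref{prop:terms}\textup{(iii)}]
We use the notation and the facts (a)--(c) of Section~\ref{sec:cut}. By
symmetry, it suffices to treat the arm to $x$. Let $n\le m$ and
$x\notin\Lambda_n$. If the first pivotal bond does not exist or is not contained
in $\Lambda_m$, then one of the following two cases occurs.

\smallskip
\noindent\emph{Case 1: $u\notin\Lambda_n$.} This includes the case $u=x$, in
which there is no pivotal bond. By (a), there are two bond-disjoint
self-avoiding occupied paths from $W$ to $u$. By (c), $x'\notin\cA$. Follow a
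self-avoiding occupied path from $x'$ to $W$ until it first meets $W$ or one of
these two paths, at $t$ say. By (b), all three paths avoid $\cA$, so they are
bond-disjoint from a connection from $u$ to $x$ through $\cA$. Depending on
whether or not $t$ lies on one of the first two paths, we obtain one of the
events
\begin{gather*}
 \{W\cn u\}\circ\{u\cn x\}\circ\{u\cn t\}\circ\{W\cn t\}\circ\{t\cn x'\},\\
 \{W\cn u\}\circ\{u\cn x\}\circ\{u\cn W\}\circ\{W\cn x'\}.
\end{gather*}
Apply BK and the bound $\P(W\cn z)\le C_W\tau(z)$. The resulting estimate for
the second event is the term $t=0$ of the estimate for the first, up to a factor
$C_W$. Summing over $u\notin\Lambda_n$ and $t$, we see that Case~1 has
probability at most
\[
 C_WH_{\phi_n}(0,x;0,x'),\qquad\text{where now }\phi_n(s,t):=I[s\notin\Lambda_n].
\]

\smallskip
\noindent\emph{Case 2: $u\in\Lambda_n$ and $v\notin\Lambda_m$.} (For
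finite-range models this is impossible when $m$ is large.) Let
$G_{n,m}\in\fF_{\Lambda_n}$ be the event that some occupied bond joins
$\Lambda_n$ to the complement of $\Lambda_m$. The path from $0$ to $x$ in
$\cE(x,x')$ uses $\{u,v\}$, so $(G_{n,m}\cap\{0\cn x\})\circ\{0\cn x'\}$ occurs.
By BK, Case~2 has probability at most
\[
 \P_x(G_{n,m})\,\tau(x)\tau(x').
\]
Proposition~\ref{prop:one} gives $\P_x(G_{n,m})\to\Piic(G_{n,m})$. As
$m\to\infty$, the events $G_{n,m}$ decrease to the event that infinitely many
occupied bonds touch $\Lambda_n$. This event is null for every $\P_x$, and hence
for their limit. So $\Piic(G_{n,m})\to0$.

\smallskip
Divide both bounds by $\tau(x)\tau(x')$. Let first $x,x'\to\infty$, then
$m\to\infty$, and finally $n\to\infty$. The contribution of Case~2 vanishes in
the second limit, and that of Case~1 vanishes in the third by
Lemma~\ref{lem:H}(ii).
\end{proof}

\end{document}
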